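\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Hyp{{\mathbb H}^\infty}
\def\cO{{\mathcal O}}
\def\Bir{{\mathrm{Bir}}}
\def\Aut{{\mathrm{Aut}}}
\def\End{{\mathrm{End}}}
\def\GL{{\mathrm{GL}}}
\def\id{{\mathrm{id}}}

\begin{document}
\title{Intersections of orbits of birational maps of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghioca, Tucker and Zieve proved that two nonlinear complex polynomials share an iterate once an orbit of one meets an orbit of the other infinitely often. We prove the corresponding theorem for birational maps of projective surfaces, in every characteristic: two maps of dynamical degree greater than $1$ share an iterate once two of their Zariski dense orbits meet infinitely often. The proof extends to noncommutative semigroups with exponential degree growth. If orbits of two such semigroups have Zariski dense intersection, then the semigroups contain conjugate elements. Unless an algebraic group is involved, all common points are produced by a finite automaton from points on finitely many curves. As an application, we obtain a finiteness theorem for a linear equation in two noncommutative semigroups of quaternion matrices.
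\end{abstract}
\maketitle

\section{Introduction}

A theorem of Ghioca, Tucker and Zieve \cite{gtz1,gtz2} says that if $f$ and $g$ are complex polynomials of degree at least $2$, and an orbit of $f$ has infinitely many points in common with an orbit of $g$, then $f^m=g^n$ for some $m,n\geq 1$. Huang \cite{huang} proved the same statement for maps of elliptic curves in any characteristic. He derived it from a finiteness theorem for unit equations in two semigroups of quaternions, one of which has to be commutative. He asked for analogues in higher dimension, and for results in which neither semigroup is commutative.

In this paper we solve the orbit intersection problem for birational maps of surfaces with exponential degree growth, and we treat noncommutative semigroups of such maps at the same time.

Let $X$ be a smooth projective surface over an algebraically closed field $k$ of arbitrary characteristic, and fix an ample divisor $H$. The degree of a birational map $\phi\in\Bir(X)$ is $\deg\phi=\phi^*H\cdot H$. A map $f\in\Bir(X)$ is \emph{loxodromic} if its dynamical degree $\lim(\deg f^n)^{1/n}$ is greater than $1$. Its orbit $O_f(a)$ consists of $a,f(a),f(f(a)),\ldots$, for as long as these points are defined.

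\begin{theorem}\label{main}
Let $f,g\in\Bir(X)$ be loxodromic, let $a,b\in X(k)$, and assume that $O_f(a)$ is Zariski dense. If $O_f(a)\cap O_g(b)$ is infinite, then $f^m=g^n$ for some positive integers $m,n$.
\end{theorem}

The density assumption cannot be removed; see Example \ref{example}.

Now let $\Gamma\subseteq\Bir(X)$ be a semigroup with a finite generating set $S$. We call $\Gamma$ \emph{expanding} if there are $c>0$ and $\lambda>1$ such that
\begin{equation}\label{expanding}
\deg(s_1\cdots s_n)\geq c\lambda^n\qquad\text{for all }n\geq1\text{ and }s_1,\dots,s_n\in S.
\end{equation}
This takes the place of the condition in \cite{huang} that the generators have norms greater than $1$. It is preserved by conjugation in $\Bir(X)$. One loxodromic map generates an expanding semigroup, as does any finite set of H\'enon maps $(x,y)\mapsto(y,p(y)-\delta x)$ with $\deg p\geq2$ and $\delta\neq0$. The usual ping-pong construction gives expanding semigroups that are free. The orbit $O_\Gamma(a)$ is the smallest set that contains $a$, and contains $s(x)$ whenever it contains $x$ and $s\in S$ is defined at $x$.

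\begin{theorem}\label{semigroup}
Let $\Gamma_1,\Gamma_2\subseteq\Bir(X)$ be expanding semigroups, let $a,b\in X(k)$, and write $O_1=O_{\Gamma_1}(a)$ and $O_2=O_{\Gamma_2}(b)$.
\begin{enumerate}
\item[(a)] If $O_1\cap O_2$ is Zariski dense, then some element of\/ $\Gamma_1$ is conjugate in $\Bir(X)$ to an element of\/ $\Gamma_2$.
\item[(b)] Assume that no element of\/ $\Gamma_1$ is birationally conjugate to an automorphism of a commutative algebraic group. Then there are finite sets $\Phi\subseteq\Bir(X)$ and $E\subseteq\Gamma_1\times\Gamma_2$, and a proper closed subset $Z\subset X$, such that every $x\in O_1\cap O_2$ can be written as
\[x=u_1\cdots u_n(y)=v_1\cdots v_n(z),\qquad n\geq0,\quad y\in O_1\cap Z,\quad z\in O_2,\]
with $(u_i,v_i)\in E$ and $(v_1\cdots v_i)^{-1}u_1\cdots u_i\in\Phi$ for $1\leq i\leq n$.
\end{enumerate}
\end{theorem}

Part (b) says that the pair of words is read by a finite automaton with set of states $\Phi$. So, apart from coincidences on $Z$, all common points are explained by finitely many identities $\phi u=v\phi'$ in $\Bir(X)$. Automata also occur in Derksen's theorem on linear recurrences \cite{derksen}. There they come from the Frobenius map, while here they come from noncommutativity.

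The proofs rest on three results. The first controls the points of an orbit on a curve. Curves are always irreducible, and $\phi(C)$ denotes the strict transform of a curve $C$ that $\phi$ does not contract.

\begin{theorem}\label{curves}
Let $\Gamma$ be an expanding semigroup. If $O_\Gamma(a)$ has infinitely many points on some curve, then it has infinitely many points on a curve $C$ such that $w(C)=C$ for some $w\in\Gamma$.
\end{theorem}

Suppose that no element of $\Gamma_1$ has an invariant curve. Then ``Zariski dense'' can be replaced by ``infinite'' in Theorem \ref{semigroup}(a), and the set $O_1\cap Z$ in Theorem \ref{semigroup}(b) is finite.

The second result is a descent, and it is the main step. For $\phi\in\Bir(X)$, put
\[I_\phi=\{x\in O_1:\ \phi\text{ is a local isomorphism at }x\text{ and }\phi(x)\in O_2\}.\]
As explained in Section \ref{tools}, we may take $k$ to be the algebraic closure of a finitely generated field, so that there is a height function $h\geq1$ on $X(k)$.

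\begin{theorem}\label{descent}
Let $\Gamma_1,\Gamma_2$ be expanding semigroups with orbits $O_1,O_2$. There are a number $D\geq\deg(\id)$ and a finite set $E\subseteq\Gamma_1\times\Gamma_2$ with the following property. If $\deg\phi\leq D$, then for every $x\in I_\phi$ outside a proper closed subset $Z_\phi\subset X$, there are $(u,v)\in E$ and $y\in I_{v^{-1}\phi u}$ such that $u$ is a local isomorphism at $y$ and
\[x=u(y),\qquad \deg(v^{-1}\phi u)\leq D,\qquad h(y)\leq\tfrac12h(x).\]
\end{theorem}

Repeating the descent gives a sequence of maps of bounded degree. The third result finds a periodicity in any such sequence.

\begin{theorem}\label{loop}
Let $\Gamma_1,\Gamma_2\subseteq\Bir(X)$ be semigroups and let $E\subseteq\Gamma_1\times\Gamma_2$ be finite. Let $\phi_0,\phi_1,\ldots$ be birational maps of degree at most $D$ such that $\phi_n=v_n^{-1}\phi_{n-1}u_n$ with $(u_n,v_n)\in E$ for every $n\geq1$. Then there are $u\in\Gamma_1$ and $v\in\Gamma_2$ such that
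\begin{equation}\label{bounded}
\deg(v^{-r}\phi_nu^r)\leq D\qquad\text{for all }r\in\Z
\end{equation}
holds for at least one $n$, and for infinitely many $n$ if the $\phi_n$ are distinct.
\end{theorem}

When $X$ is the square of a supersingular elliptic curve, we get a statement about quaternions in which both semigroups may be noncommutative. For a matrix $f$ of quaternions, let $\|f\|$ be the sum of the norms of its entries.

\begin{corollary}\label{quaternion}
Let $\cO$ be the endomorphism ring of a supersingular elliptic curve, for instance the ring of Hurwitz quaternions. Let $\Gamma_1,\Gamma_2\subseteq\GL_2(\cO)$ be finitely generated semigroups in which every product $f$ of $n$ generators has $\|f\|\geq c\lambda^n$, where $c>0$ and $\lambda>1$. Assume that no element of\/ $\Gamma_1$ is conjugate in $\GL_2(\cO)$ to an element of\/ $\Gamma_2$. Then for any $\alpha,\beta,\gamma\in\cO^2$, the equation $x-y=\gamma$ has only finitely many solutions with $x\in\Gamma_1\alpha$ and $y\in\Gamma_2\beta$.
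\end{corollary}

The closest earlier work is that of Abboud \cite{abboud}, who records the problem for birational maps of the plane as communicated by Lesieutre. He proved Theorem \ref{main} for automorphisms of normal affine surfaces in characteristic zero. In characteristic $p$ he proved it for the same class, except for maps built from additive polynomials, where he needs the set of intersection times to have positive density. Theorem \ref{main} settles that case too. It also covers automorphisms of projective surfaces, such as K3 surfaces, and Cremona transformations that are not automorphisms of any affine or projective model. The problem has also been studied for linear spaces and semiabelian varieties \cite{ghiocanguyen}, and a solution for complex rational functions in one variable appears in the recent preprint \cite{rational}. For polynomials in characteristic $p$ the statement of \cite{gtz2} is false \cite{cgln}, whereas Theorem \ref{main} has no exceptions.

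Like Abboud, we compare $f$ and $g$ through their action on the Picard--Manin hyperbolic space. He does this by following the orbits to infinity at one place, which uses the boundary of the affine surface. We use instead a global inequality between three heights (Lemma \ref{triangle}). Inequalities of this kind for the iterates of a single map appear in work of Kawaguchi \cite{kawaguchi}, Matsuzawa and Wang \cite{matsuzawawang}, and Xie \cite{xie3}. For a single map, Theorem \ref{curves} is a case of the dynamical Mordell--Lang conjecture; see \cite{bgt,xie1} for automorphisms and for birational polynomial maps. The last step in the proof of Theorem \ref{main} is the elimination used in \cite[\S3]{huang}.

In Section \ref{tools} we recall known facts about degrees and heights, and prove the basic inequality. Section \ref{mainproof} deduces Theorems \ref{main} and \ref{semigroup} and Corollary \ref{quaternion} from Theorems \ref{curves}, \ref{descent} and \ref{loop}. These three are proved in Sections \ref{curvesproof}, \ref{descentproof} and \ref{loopproof}, which do not depend on Section \ref{mainproof}. Section \ref{future} discusses what remains open. The appendix describes the birational maps that fix the axis of a loxodromic map.

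\section{Degrees and Heights}\label{tools}

\subsection*{Degrees}
We have $\deg\phi=\deg\phi^{-1}\geq1$. We use the following known results; see \cite{cantat,blanccantat}, and also \cite[\S2]{xie2}.

\begin{theorem}[Cantat, Blanc--Cantat]\label{hyperbolic}
The group $\Bir(X)$ acts by isometries on a real hyperbolic space $\Hyp$ of infinite dimension, with a base point $o$ such that
\[\cosh d(\phi o,\psi o)=\deg(\phi^{-1}\psi)/H^2.\]
A map $f$ is loxodromic if and only if it acts as a nontrivial translation on a geodesic line, called its axis. The length of this translation is the logarithm of the dynamical degree of $f$, and it is bounded below by an absolute positive constant.
\end{theorem}

The triangle inequality in $\Hyp$ gives
\begin{equation}\label{submult}
\deg(\phi\psi)\leq2\deg\phi\deg\psi.
\end{equation}
In an expanding semigroup $\Gamma$ there is a reverse inequality: for some $\kappa>0$,
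\begin{equation}\label{supermult}
\deg(uv)\geq\kappa\deg u\deg v\qquad\text{for all }u,v\in\Gamma.
\end{equation}
Indeed, by \eqref{expanding} the points $o,s_1o,s_1s_2o,\ldots$ form a quasi-geodesic whose constants do not depend on the word. By the stability of quasi-geodesics \cite[III.H.1.7]{bh}, the point $uo$ lies within a fixed distance $R$ of the segment $[o,uvo]$. So $d(o,uvo)\geq d(o,uo)+d(o,vo)-2R$, which gives \eqref{supermult}.

We also note that if $f$ is loxodromic and $\deg(f^{-r}\psi f^r)$ is bounded for $r\in\Z$, then $\psi$ fixes both ends of the axis of $f$, and hence acts on that axis as a translation.

Let $G_f$ be the group of birational maps that fix every point of the axis of $f$. For rational surfaces the next result is essentially known \cite{urech,cgl}. The appendix gives a proof for all surfaces and all characteristics.

\begin{proposition}\label{axis}
Let $f$ be loxodromic and suppose that $G_f$ is infinite. Then $X$ can be identified birationally with a connected commutative algebraic group $A$ in such a way that $f$ is a group automorphism of $A$, the endomorphism $f^n-1$ is surjective for every $n\geq1$, and the translations of $A$ form a normal subgroup of finite index in $G_f$.
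\end{proposition}

Finally, degrees are lower semicontinuous (compare \cite[\S4]{xie2}). If $\phi$ varies in a family of birational maps whose graphs form a flat family, and $\alpha,\beta\in\Bir(X)$ are fixed, then the condition $\deg(\alpha\phi\beta)\leq D$ is Zariski closed. The reason is that when $\phi$ specializes to $\phi_0$, the graph of $\alpha\phi\beta$ specializes to an effective cycle containing the graph of $\alpha\phi_0\beta$.

\subsection*{Heights}
The data in each of our theorems are defined over a finitely generated field $K$, and Zariski density is not affected by extension of the ground field. So we may assume that $k=\overline K$; in particular $k$ is countable. The orbits lie in $X(K)$. If $K$ is finite, then so are the orbits, and our statements about them are trivial.

If $K$ is infinite, let $h:X(k)\to[1,\infty)$ be a height attached to $H$. In characteristic zero we use Moriwaki's height for a big polarization of $K$ \cite{moriwaki}. In characteristic $p$ we use the height of $K$ as the function field of a normal projective variety over a finite field \cite{lang}. In both cases heights are additive and functorial up to $O(1)$, the height of an effective divisor is bounded below outside its support, and $X(K)$ has only finitely many points of bounded height. Also $h(\phi(x))=O(h(x))$ on the domain of a fixed rational map $\phi$.

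If $\phi\in\Bir(X)$ does not contract the curve $C$, then
\begin{equation}\label{oncurve}
h(\phi(x))\geq\frac{H\cdot\phi(C)}{2\,H\cdot C}\,h(x)-O(1)
\end{equation}
for all $x\in C$ at which $\phi$ is defined. This holds because a divisor of positive degree on the normalization of $C$ has height bounded below.

\begin{lemma}\label{triangle}
Let $\phi_1,\phi_2,\phi_3\in\Bir(X)$ and put $d_{ij}=\deg(\phi_i^{-1}\phi_j)$. There is a proper closed subset $Z\subset X$, outside which the $\phi_i^{-1}$ are local isomorphisms, such that for all points $x\notin Z$ and all curves $C\not\subseteq Z$,
\begin{align}
d_{12}\,h(\phi_3^{-1}x)&\leq2d_{23}\,h(\phi_1^{-1}x)+2d_{13}\,h(\phi_2^{-1}x)+O(1),\label{tripoint}\\
d_{12}\,H\cdot\phi_3^{-1}(C)&\leq2d_{23}\,H\cdot\phi_1^{-1}(C)+2d_{13}\,H\cdot\phi_2^{-1}(C).\label{tricurve}
\end{align}
Moreover,
\begin{equation}\label{tridegree}
d_{12}\deg\phi_3\leq2d_{23}\deg\phi_1+2d_{13}\deg\phi_2.
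\end{equation}
\end{lemma}

\begin{proof}
Choose a birational morphism $\pi:Y\to X$ from a smooth projective surface such that each $\phi_i^{-1}\pi$ is a morphism. Let $A_i=(\phi_i^{-1}\pi)^*H$. These divisors are nef, and $A_i\cdot A_j=d_{ij}>0$. Put
\[N=2d_{23}A_1+2d_{13}A_2,\qquad F=N-d_{12}A_3,\qquad t=d_{12}d_{13}d_{23}.\]
Then $N^2>8t$ and $d_{12}\,N\cdot A_3=4t$. Hence $F^2>0$ and $F\cdot N>0$. Since $N$ is nef, the Riemann--Roch theorem shows that a positive multiple of $F$ is linearly equivalent to an effective divisor $F'$.

Let $Z$ contain the image of $F'$ and all points at which $\pi^{-1}$ or some $\phi_i^{-1}$ is not a local isomorphism. The height attached to $F$ is bounded below outside $F'$, which is \eqref{tripoint}. Intersecting $F$ with the strict transform of $C$ gives \eqref{tricurve}, and intersecting it with $\pi^*H$ gives \eqref{tridegree}.
\end{proof}

\begin{lemma}\label{window}
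Let $\Gamma$ be an expanding semigroup, let $L\geq1$, and put $M=\kappa c\lambda^L/2$. There is a finite union of curves $Z$ such that, for all words $u,v$ of length $L$ in the generators, all points $x\notin Z$ and all curves $C\not\subseteq Z$,
\begin{align*}
h(u^{-1}x)+h(vx)&\geq Mh(x)-O(1),\\
H\cdot u^{-1}(C)+H\cdot v(C)&\geq M\,H\cdot C.
\end{align*}
\end{lemma}

\begin{proof}
There are finitely many pairs $(u,v)$. For each one, apply Lemma \ref{triangle} to $(\phi_1,\phi_2,\phi_3)=(u,v^{-1},\id)$. Here $d_{13}=\deg u$ and $d_{23}=\deg v$ are at least $c\lambda^L$, and $d_{12}=\deg(vu)\geq\kappa d_{13}d_{23}$ by \eqref{supermult}. Now multiply \eqref{tripoint} and \eqref{tricurve} by $c\lambda^L/(2d_{13}d_{23})$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{semigroup} and Corollary \ref{quaternion}}\label{mainproof}

In this section we assume Theorems \ref{curves}, \ref{descent} and \ref{loop}.

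\begin{lemma}\label{sameaxis}
Let $f,g$ be loxodromic, and suppose that $\deg(g^{-r}f^r)$ is bounded for $r\in\Z$. Then there is $l\geq1$ such that either $g^l=f^l$, or $G_f$ is infinite and $g^l=\tau f^l\tau^{-1}$ for a translation $\tau$ of the group $A$ in Proposition \ref{axis}.
\end{lemma}

\begin{proof}
The points $f^ro$ and $g^ro$ stay at bounded distance for $r\in\Z$. So $f$ and $g$ have the same axis and act on it in the same way. Hence $g^rf^{-r}\in G_f$ for all $r$.

Let $T$ be the trivial group if $G_f$ is finite, and the group of translations of $A$ otherwise. It has finite index in $G_f$ and is normalized by $f$ and $g$. Two of the elements $g^rf^{-r}$ are congruent modulo $T$, and therefore $g^lf^{-l}\in T$ for some $l\geq1$. If $T$ is trivial, we are done. Otherwise $g^l(z)=f^l(z)+t$ for some $t\in A$. Write $t=(1-f^l)q$, and let $\tau$ be the translation by $q$.
\end{proof}

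\begin{proof}[Proof of Theorem \ref{semigroup}]
If $I_{\id}=O_1\cap O_2$ is not dense, then (b) holds with $n=0$ and $Z$ its closure. So assume that it is dense. Take $D$ and $E$ from Theorem \ref{descent}. Consider the directed graph whose vertices are the maps $\phi$ with $\deg\phi\leq D$ and $I_\phi$ dense. We draw an edge from $\phi$ to $\phi'$ when $\phi'=v^{-1}\phi u$ for some $(u,v)\in E$. The identity is a vertex. Since $E$ is finite, Theorem \ref{descent} shows that some edge leaves every vertex.

(a) There is an infinite path starting at $\id$. By Theorem \ref{loop}, there are $u\in\Gamma_1$, $v\in\Gamma_2$ and a vertex $\phi$ on this path such that
\begin{equation}\label{found}
\deg(v^{-r}\phi u^r)\leq D\qquad\text{for all }r\in\Z.
\end{equation}
Elements of expanding semigroups are loxodromic. By \eqref{submult}, Lemma \ref{sameaxis} applies to $\phi u\phi^{-1}$ and $v$. Hence $u^l$ is conjugate to $v^l$ for some $l\geq1$.

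(b) Let $\Phi$ be the set of vertices that can be reached from $\id$. Suppose that $\Phi$ is infinite. By K\"onig's lemma there is an infinite path with distinct vertices. So Theorem \ref{loop} gives $u,v$ for which \eqref{found} holds for infinitely many $\phi$. Fix one of them, $\phi_*$. The infinitely many maps $\psi=\phi_*^{-1}\phi$ satisfy
\[\deg(u^{-r}\psi u^r)=\deg\bigl((v^{-r}\phi_*u^r)^{-1}(v^{-r}\phi u^r)\bigr)\leq2D^2\qquad\text{for all }r\in\Z.\]
They therefore act on the axis of $u$ as translations, and the case $r=0$ bounds the lengths of these translations. By Theorem \ref{hyperbolic}, the translations of this line that are induced by birational maps form a discrete subgroup of $\R$. So infinitely many $\psi$ lie in one coset of $G_u$. By Proposition \ref{axis}, this contradicts the assumption on $\Gamma_1$. Thus $\Phi$ is finite.

Let $Z$ be a proper closed set containing $Z_\phi$ for all $\phi\in\Phi$. Enlarge it to contain $u(I_{v^{-1}\phi u})$ whenever $\phi\in\Phi$, $(u,v)\in E$ and $I_{v^{-1}\phi u}$ is not dense. If $\phi\in\Phi$ and $x\in I_\phi\setminus Z$, then Theorem \ref{descent} gives $x=u(y)$ with $y\in I_{\phi'}$ and $\phi'=v^{-1}\phi u\in\Phi$. We also have $\phi(x)=v(\phi'(y))$. Start with $\phi=\id$ and repeat. Each step at least halves the height and $h\geq1$, so we reach a point of $Z$ after finitely many steps.
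\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First, a dense orbit of a loxodromic map $f$ meets every curve in a finite set. Otherwise, by Theorem \ref{curves}, it has a point on a curve $C$ with $f^r(C)=C$ for some $r\geq1$. The rest of the orbit then lies in the union of the images of $C$ under $\id,f,\dots,f^{r-1}$, which is not dense. It follows that $O_f(a)\cap O_g(b)$ is dense. So $O_g(b)$ is dense too, and every infinite subset of either orbit is dense.

Apply the proof of Theorem \ref{semigroup}(a) to the semigroups generated by $f$ and by $g$. In \eqref{found}, $u$ is an iterate of $f$ and $v$ is an iterate of $g$. Also $\phi=g^{-j}f^i$ for some $i,j\geq0$, because $\phi$ can be reached from $\id$. Since $v^{-r}u^r=g^j(v^{-r}\phi u^r)f^{-i}$, Lemma \ref{sameaxis} applies to $u$ and $v$. In its first case we are done.

In the second case, replace $f$ and $g$ by $u^l$ and $v^l$. Each of the old orbits is a finite union of orbits of the new map, so two of the new orbits still have infinite intersection. The birational map from $X$ to $A$ is a local isomorphism at all but finitely many of their points. We start both orbits at a common point $x$ that lies beyond these. Then $f$ is a group automorphism of $A$, we have $g(z)=f(z-q)+q$ for some $q\in A$, and $O_f(x)$ is dense in $A$. Moreover $f^m(x)=g^n(x)$, that is,
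\begin{equation}\label{linear}
(f^m-f^n)x=(1-f^n)q,
\end{equation}
for a sequence of pairs of positive integers $(m,n)$ with $m,n\to\infty$.

Fix one such pair $(m_0,n_0)$. Eliminating $q$ shows that the endomorphism
\[(1-f^{n_0})(f^m-f^n)-(1-f^n)(f^{m_0}-f^{n_0})\]
kills $x$. It commutes with $f$, so it kills the dense set $O_f(x)$, and is therefore zero. Expanding, we get
\begin{equation}\label{unit}
(1-f^{n_0})f^m-(1-f^{m_0})f^n=f^{m_0}-f^{n_0}
\end{equation}
in the commutative ring $\Z[f]\subseteq\End(A)$.

Let $\mu$ be the image of $f$ modulo a minimal prime ideal of $\Z[f]$. The endomorphisms $f$ and $f^r-1$ for $r\geq1$ are surjective, so they are not zero divisors and do not lie in this ideal. Hence $\mu$ is neither zero nor a root of unity. The field generated by $\mu$ then has an absolute value with $|\mu|<1$. This is clear if $\mu$ is transcendental over the prime field. Otherwise $\mu$ is an algebraic number, and it follows from Kronecker's theorem and the product formula.

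Letting $m,n\to\infty$ in \eqref{unit} gives $\mu^{m_0}=\mu^{n_0}$, so $m_0=n_0$. Now \eqref{linear} gives $(1-f^{n_0})q=0$, which means that $g^{n_0}=f^{n_0}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quaternion}]
Let $\cO=\End(\mathcal E)$, and take $k$ large enough that $\mathcal E(k)$ has a point $P$ of infinite order. Put $X=\mathcal E^2$ and $H=\mathcal E\times0+0\times\mathcal E$. Then $\GL_2(\cO)$ acts on $X$ with $\deg f=\|f\|$, and the map $\cO^2\to X(k)$, $x\mapsto xP$, is injective. Let $\tau$ be the translation by $\gamma P$. Each solution $(x,y)$ gives a point $xP$ in the orbit of $\alpha P$ under $\Gamma_1$ that also lies in the orbit of $(\beta+\gamma)P$ under $\tau\Gamma_2\tau^{-1}$.

No $w\in\Gamma_1$ has an invariant curve $C$. Indeed, $w$ would permute the infinitely many translates of $C$, all of the same degree, contrary to Lemma \ref{window} for the semigroup generated by $w$. So if there are infinitely many solutions, then the two orbits have dense intersection by Theorem \ref{curves}. By Theorem \ref{semigroup}(a), an element of $\Gamma_1$ is conjugate in $\Bir(X)$ to an element of $\Gamma_2$. Every birational self-map of an abelian variety is a group automorphism followed by a translation. Taking linear parts gives a conjugacy in $\GL_2(\cO)$, a contradiction.
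\end{proof}

\begin{remark}
Theorem \ref{semigroup}(a) has a converse up to conjugation. Suppose that $\phi u\phi^{-1}=v$ with $u\in\Gamma_1$ and $v\in\Gamma_2$, and that $k$ is uncountable. For a very general point $b$, the orbit $O_v(b)$ is dense, and it lies in the orbits of $b$ under both $\phi\Gamma_1\phi^{-1}$ and $\Gamma_2$.
\end{remark}

\section{Proof of Theorem \ref{curves}}\label{curvesproof}

Let $\Gamma$ be expanding with generating set $S$, and let $O=O_\Gamma(a)$. Let $\Sigma$ be the finite set consisting of $a$ and the points of $O$ at which some $s^{-1}$, $s\in S$, is not defined. A \emph{history} of $x\in O$ consists of points $x=x_0,x_1,\dots,x_n$ of $O$ and letters $s_1,\dots,s_n\in S$ such that $x_n\in\Sigma$, each $s_j$ is a local isomorphism at $x_j$, and $s_j(x_j)=x_{j-1}$. Thus
\[x_j=(s_1\cdots s_j)^{-1}(x).\]

If $s$ is defined at $y\in O$ but is not a local isomorphism there, then $s(y)\in\Sigma$. Hence every point of $O$ has a history. Only finitely many points have a history of any given length. So from a sequence of distinct points of $O$, each with a chosen history, we can extract a subsequence along which, for each $j$, the $j$-th letter exists and is eventually constant. We then say that the histories \emph{converge} to the infinite word $s_1s_2\cdots$.

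The following lemma says that heights cannot grow quickly as we go back along a history. It will be used again in Section \ref{descentproof}.

\begin{lemma}\label{past}
Let $1<\rho<\lambda$. There is a constant $B$ such that every history satisfies $h(x_j)\leq B\rho^jh(x_0)$ for $0\leq j\leq n$.
\end{lemma}

\begin{proof}
Choose $L$ so large that $M\geq\rho^L+2$ in Lemma \ref{window}, and let $Z$ be the set given there. Choose $J\geq L$ such that $\rho^J\geq4\,H\cdot C$ for every curve $C\subseteq Z$.

Given a history, pick $j$ for which $\rho^{-j}h(x_j)$ is largest. It is enough to show that $h(x_j)=O(h(x_0))$ for this $j$, with a constant that does not depend on the history. This is clear if $j<J$. It is also clear if $j>n-L$, since $x_j$ then lies in a fixed finite set. In the remaining case we show that $h(x_j)$ is bounded, which suffices because $h\geq1$.

By the choice of $j$,
\[h(x_{j+L})+h(x_{j-L})\leq(\rho^L+\rho^{-L})h(x_j)\leq(M-1)h(x_j).\]
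If $x_j\notin Z$, then Lemma \ref{window} shows that $h(x_j)$ is bounded.

Suppose that $x_j$ lies on a curve $C\subseteq Z$. The word $w=s_{j-J+1}\cdots s_j$ is a local isomorphism at $x_j$, so it does not contract $C$, and $H\cdot w(C)\geq1$. There are only finitely many pairs $(C,w)$. By \eqref{oncurve} and the choice of $j$,
\[\frac{h(x_j)}{2\,H\cdot C}-O(1)\leq h(x_{j-J})\leq\rho^{-J}h(x_j)\leq\frac{h(x_j)}{4\,H\cdot C}.\]
So $h(x_j)$ is bounded in this case as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Keep $\rho,L,M,Z$ as above. Take a sequence of distinct points of $O$ on a curve $C_0$, with histories converging to $s_1s_2\cdots$. Their heights tend to infinity. For each $j$, the map $(s_1\cdots s_j)^{-1}$ is a local isomorphism at all but finitely many of these points. So it sends $C_0$ to a curve $C_j$, which contains infinitely many points of $O$. Put $e_j=H\cdot C_j$. By \eqref{oncurve} and Lemma \ref{past},
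\begin{equation}\label{slow}
e_j\leq2Be_0\rho^j.
\end{equation}

Suppose that the curves $C_j$ are distinct. Then $C_j\not\subseteq Z$ for all large $j$, and Lemma \ref{window} gives
\[e_{j+L}+e_{j-L}\geq Me_j.\]
The $e_j$ are positive integers, so $e_j\geq e_{j-L}$ for arbitrarily large $j$. For such a $j$ we get $e_{j+L}\geq(M-1)e_j$, and by induction $e_{j+rL}\geq(\rho^L+1)^r$ for all $r\geq0$. This contradicts \eqref{slow}.

Hence $C_i=C_j$ for some $i<j$, and this curve is invariant under $s_{i+1}\cdots s_j$.
\end{proof}

\section{Proof of Theorem \ref{descent}}\label{descentproof}

Choose $c,\lambda,\kappa$ that work for both semigroups, and fix $1<\rho<\lambda$. Let $\Lambda$ be twice the largest degree of a generator of $\Gamma_1$ or $\Gamma_2$. By \eqref{submult}, we have $\deg(\psi s)\leq\Lambda\deg\psi$ for every $\psi\in\Bir(X)$ and every generator $s$. Put
\[D=\max\{\deg(\id),\,16(1+\Lambda)/\kappa\}.\]
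Then choose positive integers $i_0$, $P$ and $Q$, in this order, such that
\begin{equation}\label{constants}
\kappa c\lambda^{i_0}\geq4D,\qquad c\lambda^P>\max\{D\Lambda^{i_0},16/\kappa\},\qquad c\lambda^Q\geq2D\Lambda^{P+1}.
\end{equation}
Let $E$ be the set of pairs $(u,v)$ where $u\in\Gamma_1$ is a word of length $P$ and $v\in\Gamma_2$ is a word of length between $1$ and $Q$.

Fix $\phi$ with $\deg\phi\leq D$. For contradiction, suppose that the points of $I_\phi$ for which the conclusion fails are Zariski dense. Since $k$ is countable, there is a sequence $x^{(n)}$ of distinct such points with only finitely many terms in each proper closed subset. Then $h(x^{(n)})\to\infty$. After passing to a subsequence, we may assume that histories of the points $x^{(n)}\in O_1$ converge to a word $s_1s_2\cdots$, and that histories of the points $\phi(x^{(n)})\in O_2$ converge to a word $t_1t_2\cdots$. Write
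\[u_j=s_1\cdots s_j,\qquad v_i=t_1\cdots t_i,\qquad w_i=\phi^{-1}v_i.\]

For $\psi\in\Bir(X)$, define the finite number
\[\ell(\psi)=\limsup_{n\to\infty}\frac{h(\psi^{-1}x^{(n)})}{h(x^{(n)})}.\]
Then $\ell(\id)=1$. By \eqref{tripoint}, any three birational maps satisfy
\begin{equation}\label{triell}
d_{12}\,\ell(\phi_3)\leq2d_{23}\,\ell(\phi_1)+2d_{13}\,\ell(\phi_2).
\end{equation}
Lemma \ref{past}, applied to both orbits, gives
\begin{equation}\label{weak}
\ell(u_j)=O(\rho^j),\qquad\ell(w_i)=O(\rho^i).
\end{equation}
We claim that these bounds improve to
\begin{equation}\label{sharp}
\ell(u_j)\leq\frac{8}{\kappa\deg u_j}\quad(j\geq1),\qquad\ell(w_i)\leq\frac{8}{\kappa\deg w_i}\quad(i\geq i_0).
\end{equation}

Let $i_0\leq i<m$ and put $\delta=\deg(t_{i+1}\cdots t_m)$. Apply \eqref{tridegree} to the triple $(\phi^{-1},w_m,w_i)$ and use \eqref{supermult}. This gives
\[\kappa\,\delta\deg v_i\deg w_i\leq\deg v_m\deg w_i\leq2\delta D+2\deg v_i\deg w_m.\]
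By \eqref{constants} we have $\kappa\deg v_i\geq4D$, so $2\delta D$ is at most half of the left-hand side. Therefore
\begin{equation}\label{wmult}
\deg w_m\geq\frac\kappa4\,\delta\deg w_i.
\end{equation}
Now apply \eqref{triell} to $(\id,w_m,w_i)$:
\[\ell(w_i)\leq\frac{2\delta}{\deg w_m}+2\deg w_i\,\frac{\ell(w_m)}{\deg w_m}.\]
By \eqref{wmult}, the first term is at most $8/(\kappa\deg w_i)$. The second term tends to $0$ as $m\to\infty$, by \eqref{weak} and \eqref{wmult}, because $\delta\geq c\lambda^{m-i}$ and $\rho<\lambda$. This proves the claim for $w_i$. The proof for $u_j$ is the same, with \eqref{supermult} in place of \eqref{wmult}.

Let $i$ be the least index with $\deg w_i\geq\deg u_P$; it exists by \eqref{wmult}. The maps $w_0,\dots,w_{i_0}$ have degree at most $D\Lambda^{i_0}<\deg u_P$, so $i>i_0$. By minimality,
\[\deg u_P\leq\deg w_i\leq\Lambda\deg u_P.\]
Also $c\lambda^i\leq\deg v_i\leq2D\deg w_i\leq2D\Lambda^{P+1}$, so $i\leq Q$ and $(u_P,v_i)\in E$. Finally, apply \eqref{triell} to $(w_i,u_P,\id)$ and use \eqref{sharp}:
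\[\deg(v_i^{-1}\phi u_P)\leq2\,\ell(w_i)\deg u_P+2\,\ell(u_P)\deg w_i\leq\frac{16}{\kappa}(1+\Lambda)\leq D.\]

For large $n$, put $y=u_P^{-1}(x^{(n)})$. By the definition of a history, $u_P$ is a local isomorphism at $y$, and $y\in I_{v_i^{-1}\phi u_P}$. We have $\ell(u_P)<1/2$ by \eqref{constants} and \eqref{sharp}, so $h(y)\leq h(x^{(n)})/2$. Thus the conclusion of the theorem holds for $x^{(n)}$, contrary to its choice. \qed

\section{Proof of Theorem \ref{loop}}\label{loopproof}

The graphs of the birational maps of degree at most $D$ are integral surfaces of bounded degree in $X\times X$. So these maps are the $k$-points of an open subscheme $T$, of finite type, of the Hilbert scheme of $X\times X$.

For $u,v\in\Bir(X)$, write $\sigma_{u,v}(\phi)=v^{-1}\phi u$. The relation $\phi'=\sigma_{u,v}(\phi)$ says that $(u(x),v(y))$ lies on the graph of $\phi$ for every point $(x,y)$ on the graph of $\phi'$ at which it is defined. By Chevalley's theorem, this is a constructible condition on $(\phi,\phi')\in T\times T$. Since $\sigma_{u,v}$ is injective, it maps any constructible subset of $T\cap\sigma_{u,v}^{-1}(T)$ onto a constructible set of the same dimension.

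For irreducible closed subsets $W,W'\subseteq T$, say that $\sigma_{u,v}$ \emph{carries} $W$ to $W'$ if it maps a dense constructible subset of $W$ onto a dense constructible subset of $W'$. By the statement about dimensions, this property passes to inverses and composites.

The closures in $T$ of the sets $\{\phi_n:n\geq N\}$ decrease with $N$, so they are equal to one closed set $Y$ for all $N\geq N_0$. Let $W$ be a component of $Y$ of maximal dimension. The maps $\phi_n\in W$ with $n\geq N_0$ are dense in $W$. As $E$ is finite, there are a pair $(u',v')\in E$ and a component $W'$ of $Y$ such that those $\phi_n\in W$ with
\[(u_{n+1},v_{n+1})=(u',v')\qquad\text{and}\qquad\phi_{n+1}\in W'\]
are still dense in $W$. So the constructible set $W\cap\sigma_{u',v'}^{-1}(W')$ is dense in $W$. Its image has dimension $\dim W$. Hence $W'$ also has maximal dimension, and $\sigma_{u',v'}$ carries $W$ to $W'$.

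There are finitely many components, so by repeating this step we return to a component that we have already visited. Call it $W$. Composing along the cycle, we find $u\in\Gamma_1$ and $v\in\Gamma_2$ such that $\sigma_{u,v}$ carries $W$ to itself. For every $r\in\Z$, the inequality $\deg(v^{-r}\phi u^r)\leq D$ then holds on a dense subset of $W$. By semicontinuity it holds on all of $W$.

Thus \eqref{bounded} holds whenever $\phi_n\in W$, and there is at least one such $n$. If the $\phi_n$ are distinct, then $Y$ is infinite, so $\dim W\geq1$ and there are infinitely many such $n$. \qed

\section{Future Work}\label{future}

Our proofs are not effective as written, because Section \ref{descentproof} passes to a limit of histories. The inequalities that enter are explicit, so one may hope for a computable bound on the heights of the common points when $f$ and $g$ have no common iterate.

We do not treat maps that are not invertible. For these, $v^{-1}\phi u$ becomes a correspondence, and its number of branches has to be controlled as well as its degree. For endomorphisms of $\mathbb P^2$, the analogue of Lemma \ref{triangle} gives no information. We also do not know whether Theorem \ref{main} remains true when only $f$ is assumed to be loxodromic.

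The next example shows why the orbit in Theorem \ref{main} has to be dense.

\begin{example}\label{example}
Let $t\in k^\times$ have infinite order. For $d\geq1$, consider the birational map of the plane
\[f_d(x,y)=\bigl(tx+y^d,\ y(tx+y^d)\bigr).\]
By induction, the two coordinates of $f_d^n$ have degrees $d(d+1)^{n-1}$ and $(d+1)^n$. So $f_1$ and $f_2$ are loxodromic and have no common iterate. But the orbit of $(1,0)$ under either map is the infinite set $\{(t^n,0):n\geq0\}$.
\end{example}

\section*{Appendix}

We prove Proposition \ref{axis}. We use the following form of Weil's regularization theorem: a subgroup of $\Bir(X)$ of bounded degree is birationally conjugate to a group of automorphisms of a smooth projective surface (see \cite{cantat}, and \cite[\S3]{lonjouurech} for arbitrary fields). Algebraic subgroups are given their reduced structure.

\begin{proof}[Proof of Proposition \ref{axis}]
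The group $G=G_f$ fixes a point of $\Hyp$, so it has bounded degree. After changing the model $X$, we may assume that $G\subseteq\Aut(X)$. Its closure $\overline G$ in the automorphism group scheme has bounded degree, and so is an algebraic group.

Since $f$ normalizes $G$, the degrees $\deg(f^{-r}\psi f^r)$ are bounded uniformly for $\psi\in G$ and $r\in\Z$. By semicontinuity the same holds for $\psi\in\overline G$. Such a $\psi$ acts on the axis of $f$ as a translation, which is trivial because the powers of $\psi$ have bounded degree. Hence $G=\overline G$ is an algebraic group. It has positive dimension because it is infinite.

Every $e\in Gf$ is loxodromic and normalizes $G$. The graph of conjugation by $e$ is a constructible subgroup of $G\times G$, hence a closed one. Its two projections are bijective homomorphisms of algebraic groups, so conjugation by $e$ is a homeomorphism of $G$.

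Call $(N,e)$ a \emph{good pair} if $N\subseteq G$ is a closed connected subgroup of positive dimension and $e\in Gf$ normalizes $N$. For instance, $(G^0,e)$ is good for every $e\in Gf$.

\emph{Step 1. If $(N,e)$ is good, then $N$ has an open orbit $U_N$, the map $e$ is an automorphism of $U_N$, and no curve in $U_N$ is periodic under $e$.}

By Lemma \ref{window} for the semigroup generated by $e$, for every $m$ there is $L$ such that only finitely many curves $C$ satisfy
\begin{equation}\label{few}\tag{$*$}
H\cdot e^{-L}(C)+H\cdot e^{L}(C)\leq m.
\end{equation}
If $N$ has no open orbit, then the closures of its general orbits are infinitely many curves of bounded degree. The maps $e^{\pm L}$ send a general one to another such curve, so \eqref{few} has infinitely many solutions, with $m$ independent of $L$. This is impossible, so $U_N$ exists. The domains of $e$ and $e^{-1}$ are open and $N$-invariant, and hence contain $U_N$. Both maps send $U_N$ to a dense orbit, that is, to $U_N$.

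If $C$ is the closure of a periodic curve in $U_N$, then there are infinitely many curves $\psi(C)$ with $\psi\in N$. Their images under the powers of $e$ are $N$-translates of finitely many curves, so they have bounded degree. This gives the same contradiction.

\emph{Step 2. If $(N,e)$ is good, then there is a good pair $(A,e')$ with $A\subseteq N$ and $\dim A=2$. In any such pair, $A$ is commutative and the orbit map $A\to U_A$ is an isomorphism.}

By Step 1, $\dim N\geq2$. If $\dim N>2$, take $x\in U_N$ and choose $\psi\in N$ such that $\psi e$ fixes $x$. Then $\psi e$ normalizes the stabilizer $N_x$, so $(N_x^0,\psi e)$ is a good pair of dimension $\dim N-2$. Repeating this, we reach dimension $2$.

A connected algebraic group of dimension $2$ is solvable. Its derived subgroup is connected, has dimension at most $1$, and is normalized by $e'$. By Step 1 it is trivial, so $A$ is commutative. The scheme-theoretic stabilizer of a point of $U_A$ therefore acts trivially on $U_A$, and so on $X$. Since $A\subseteq\Aut(X)$, this stabilizer is trivial.

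\emph{Step 3. We have $\dim G=2$.}

Suppose that $\dim G>2$. Put $U=U_{G^0}$ and take $x\in U$. The proof of Step 2 gives a good pair $(A,e)$ with $\dim A=2$ such that $A$ fixes $x$. The group $A$ acts faithfully on the jets of some finite order at $x$, so it is affine. Thus $U_A\cong A$ is an affine open subset of $U$ that does not contain $x$. Its complement in $U$ is nonempty and, since $U_A$ is affine, has pure dimension $1$. The map $e$ preserves $U$ and $U_A$, so it permutes the components of this complement. This contradicts Step 1 for $(G^0,e)$.

\emph{Step 4. Conclusion.}

By Steps 2 and 3, the group $A=G^0$ is commutative, and we may identify $U_A$ with $A$ acting on itself by translations. The map $f$ is an automorphism of the variety $A$ that normalizes the translations. So $f(z)=F(z)+t$ for a group automorphism $F$ and some $t\in A$.

Let $n\geq1$ and let $N$ be the identity component of $\ker(F^n-1)$. It is normalized by $f$, so $\dim N\neq1$ by Step 1. If $\dim N=2$, then $f^n$ is a translation and lies in $G$, which is false. So $F^n-1$ has finite kernel and is surjective. The case $n=1$ shows that $f$ has a fixed point. Taking this point as the origin makes $f$ equal to $F$.
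\end{proof}

\end{document}
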